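# The Newton–Busemann law and large-data hypersonic similarity for the steady Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full steady Euler equations past a smooth pointed planar profile or body of revolution, with no smallness assumption on its slope or curvature. Assume that Busemann's pressure is positive along the body. For adiabatic exponent near 1 and large Mach number, we construct a global flow with a strong attached shock and prove that its surface pressure converges to the Newton–Busemann law at the optimal rate. For the same flows we prove hypersonic similarity with the optimal rate $\tau^2$, uniformly along the body and up to infinite Mach number. Near the leading edge of an analytic wing we prove both laws in three dimensions without symmetry. There, similarity holds for every adiabatic exponent and every similarity parameter.

## 1. Introduction

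### 1.1 The problem

A uniform stream of polytropic gas, with density $\rho_\infty$, speed $U_\infty$ and Mach number $M$, meets a planar ($j=0$) or axisymmetric ($j=1$) body. The surface lies at distance $\tau b(x)$ from the axis, where $\tau\le 1$. Put
$$\mu=\tau^2,\qquad K=\tau M .$$
Following Van Dyke [3], write the distance from the axis as $\tau y$, the velocity as $U_\infty(u,\tau v)$ with $u=1+\mu w$, the pressure as $\rho_\infty U_\infty^2\tau^2p$, and the density as $\rho_\infty\rho$. Away from shocks,
$$
\begin{gathered}
(y^j\rho u)_x+(y^j\rho v)_y=0,\qquad (u\partial_x+v\partial_y)(p\rho^{-\gamma})=0,\\
\rho(u\partial_x+v\partial_y)(w,v)+\nabla p=0 .
\end{gathered}\tag{1}
$$
Upstream, $(\rho,w,v)=(1,0,0)$ and $p=p_\infty=1/(\gamma K^2)$. On the wall $y=b(x)$ we require $v=ub'$. The case $\mu=1$ is the unscaled Euler system. The case $\mu=0$ is the hypersonic small-disturbance system.

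Define
$$\varepsilon=\frac{\gamma-1}{\gamma+1}+\frac{2}{(\gamma+1)K^2},\qquad \lambda=\frac{2}{(\gamma+1)K^2\varepsilon}\in[0,1].$$
The density ratio across the shock is of order $\varepsilon$.

Two formal laws are central to inviscid hypersonic theory [4,5].

* **Hypersonic similarity** (Tsien [1], Hayes [2], Van Dyke [3]). For fixed $\gamma$ and $K$, the scaled flow is within $O(\tau^2)$ of the small-disturbance flow.
* **The Newton–Busemann law** (Busemann, 1933). As $\varepsilon\to0$, the shock collapses onto the body and the wall pressure tends to
$$P_\mu(x)=\frac{b'^2}{1+\mu b'^2}+\frac{b''}{b^j(1+\mu b'^2)^{3/2}}\int_0^x\frac{b^jb'}{\sqrt{1+\mu b'^2}}\,dx'.$$
This is Newton's sine-squared law with a centrifugal correction.

### 1.2 Previous results

*Similarity.* Kuang, Xiang and Zhang [6] proved the $L^1$ error bound $Cx\tau^2$ for planar potential flow. Chen, Kuang, Xiang and Zhang [7] extended it to the planar full Euler system. Both papers need $|b'(0)|+TV(b')$ to be small in terms of $K$, so all shocks are weak. The large-data results [8,9] concern potential flow past a straight wedge with $\gamma$ near 1. Kang, Long and Yuan [10] study similarity within a class of Radon measure solutions.

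*The Newtonian limit.* Convergence of Euler flows is known for straight wedges (Qu, Yuan and Zhao [11]) and straight cones (Li, Qu, Su and Yuan [12]). In those cases the flow is self-similar and Busemann's correction vanishes. For curved ramps, Jin, Qu and Yuan [13] derived $P_1$ from a measure solution of the limiting pressureless system, without proving that Euler flows converge to it.

*Existence.* For the full Euler system, Chen, Zhang and Zhu [14] treat wedges whose slope has small variation. Large variations have been treated for potential and isentropic flow [15–17], where there is no entropy gradient.

To my knowledge, convergence to the Newton–Busemann law has not been proved for any curved body. Nor has similarity been proved for full Euler flows with a strong curved shock, or outside the planar setting, except for measure solutions.

### 1.3 Results

We assume the following.

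**(B1)** $b\in C^\infty(0,\infty)$, $b(0+)=0$, $\inf b'>0$, $\int_0^\infty|b''|\,dx<\infty$, and $(x\partial_x)^lb'$ is bounded for every $l\ge0$.

**(B2)** $\mu$ ranges over a closed interval $I\subset[0,1]$, possibly a point, and $\inf_{x>0,\,\mu\in I}P_\mu(x)>0$.

Nothing is assumed small. Condition (B2) is automatic if $b''\ge0$. It holds on some $I=[0,\mu_0]$ if $\inf P_0>0$. It is also necessary up to the borderline case, since positive pressures cannot converge to a negative value.

Finite bodies $b\in C^\infty[0,L]$ with $b(0)=0$, $b'>0$ and $P_\mu>0$ are included. Extend $b$ smoothly and cut off $b''$ in a short interval beyond $L$. On that interval $P_\mu$ is close to a convex combination of $P_\mu(L)$ and its first term, so it stays positive.

Let $y=S(x)$ be the shock. Label each streamline by the abscissa $s$ at which it crosses the shock, and set
$$t=\log x,\qquad z=s/x,\qquad D=\partial_t-z\partial_z .$$
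The wall is $z=0$, the shock is $z=1$, and $D$ is $x\partial_x$ at fixed $s$. Put
$$\sigma=v/u,\qquad \beta=S',\qquad U=(\sigma,p),\qquad X=(\sigma,p,\beta).$$
A *classical flow* has a compressive $C^1$ shock attached at the tip. It is $C^1$ between the shock and the wall, and that region is filled by streamlines from the shock with $u>0$. We also require $U$ and $DU$ to extend continuously to $z=0$.

The Newton–Busemann state $X^0$ is
$$\sigma^0=\beta^0=b'(x),\qquad p^0=\frac{b'^2}{1+\mu b'^2}+\frac{b''}{b^j(1+\mu b'^2)^{3/2}}\int_s^x\frac{b^jb'}{\sqrt{1+\mu b'^2}}\,dx'. \tag{2}$$
We use the norm $\|X\|_{(k)}=\sum_{l\le k}\sup_{t,z}(|\partial_t^lX|+|\partial_t^l\partial_zX|)$.

**Theorem 1.** *Assume (B1) and (B2), and fix integers $k\ge2$ and $N\ge0$. There are $\varepsilon_0,\eta_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, $\lambda\in[0,1]$ and $\mu\in I$, a classical flow exists for all $x>0$ and has these properties.*

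1. *It has the expansion*
$$X=X^0+\varepsilon X^1+\dots+\varepsilon^NX^N+\varepsilon^{N+1}\mathcal R .$$
*The $X^i$ do not depend on $\varepsilon$. In the norm $\|\cdot\|_{(k)}$, the $X^i$ and $\mathcal R$ are bounded and uniformly Lipschitz functions of $(\varepsilon,\lambda,\mu)$.*
2. *On every interval $0<x\le L$, it is the only classical flow with*
$$\limsup_{x\to0}\ \sup_z\,(|X-X^0|+|DU|)<\eta_0 .$$
3. *As $x\to0$ and as $x\to\infty$, $X$ tends to the self-similar flow past the wedge or cone with the limiting slope.*

The condition in part 2 selects the weak branch of the shock polar at the tip.

**Corollary 2.** *The following hold with $C$ independent of $x,\gamma,K,\tau$.*

(a) **Newton–Busemann law.** *For all $x>0$,*
$$|p(x,b(x))-P_\mu(x)|\le C\varepsilon,\qquad 0<S(x)-b(x)\le C\varepsilon x .$$

(b) **Similarity.** *If $0\in I$, then at fixed $\gamma$ and $K$,*
$$\|X_\tau-X_{\tau=0}\|_{(k)}\le C\tau^2,$$
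$$\|(\rho,w,v,p)_\tau(x,\cdot)-(\rho,w,v,p)_{\tau=0}(x,\cdot)\|_{L^1(b(x),\infty)}\le Cx\tau^2 .$$

(c) **Mach number independence.** *At fixed $\gamma>1$ and $\tau$, $\|X_K-X_{K=\infty}\|_{(k)}\le CK^{-2}$.*

(d) **Mass of the limiting layer.** *For $j=0$ and $\tau=1$, the mass of the shock layer per unit arclength tends to $\int_0^xb'\sqrt{1+b'^2}\,dx'$.*

*The pressure rate in (a) and the first rate in (b) are optimal.*

The measure solution of [13] has surface density $b^2/\int_0^xb'(1+b'^2)^{-1/2}dx'$. By Cauchy–Schwarz, this is strictly smaller than the limit in (d) unless the wall is straight on $(0,x)$. So on a curved wedge the Euler flows do **not** converge to that measure solution, although the wall pressures agree in the limit. The true limiting layer carries a distribution of velocities, while that solution carries a single one.

For three-dimensional flow, let $\tau\xi$ be the spanwise coordinate and $\tau U_\infty\tilde v$ the spanwise velocity. The equations are (1) with $j=0$, a third velocity component $\tilde v$, and transport operator $u\partial_x+v\partial_y+\tilde v\partial_\xi$. The wing surface is $y=b(x,\xi)$ for $x\ge0$.

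**Theorem 3.** *Let $b$ be real analytic near the origin, with $b_x(0,0)>0$ and, after a rotation, $b_\xi(0,0)=0$. Consider either regime:*

* *(i) $\gamma>1$ and $K\in(0,\infty]$ are arbitrary and fixed, and $\tau\ge0$ is small;*
* *(ii) $\varepsilon>0$ is small, and $\lambda,\tau\in[0,1]$ are arbitrary.*

*A $C^1$ Euler flow with a compressive shock attached to the leading edge exists over a region $0<x\le x_0$, $|\xi|\le x_0$. As functions of $(x,s,\xi)$, the quantities $(S_x,w,v,\tilde v,p,\varepsilon\rho)$ differ from their values at $\tau=0$ by at most $C\tau^2$. In regime (ii), the wall pressure is within $C\varepsilon$ of the three-dimensional Newton–Busemann pressure (25). The constants $x_0$ and $C$ do not depend on the varying parameters.*

**Scope.** The threshold $\varepsilon_0$ is not explicit, and Theorem 3 is local. Unlike [6,7], we need a smooth wall and a uniform incoming stream. Blunt noses and separation of the layer are not treated.

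**Method.** The limit $\varepsilon\to0$ is singular. Sound crosses the layer about $\varepsilon^{-1/2}$ times per unit of $t$. It reflects almost perfectly from the shock and scatters from an entropy gradient of order one. Direct estimates along characteristics therefore lose a factor $\exp(C/\sqrt\varepsilon)$.

The main observation is that, in the right scaling, the shock still dissipates acoustic energy at a rate of order one. A second energy estimate, taken across the layer, carries this control from the shock to the wall (Lemma 4).

The formal expansion goes back to thin shock layer theory [4,5]. Absorbing polynomial losses with a high-order approximate solution is a standard device, used for example by Guès and Grenier. Sidewise energy estimates are familiar from the control of one-dimensional waves, as in the work of Cox and Zuazua.

## 2. Streamline coordinates

Put $n=\beta^2/(1+\mu\beta^2)$ and $\chi=\varepsilon(1-\lambda+\lambda/n)$. The Rankine–Hugoniot relations give the state behind the shock:
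$$\rho=1/\chi,\qquad p=p_+:=p_\infty+(1-\chi)n,\qquad (w,v)=(1-\chi)n\,(-1,1/\beta).\tag{3}$$
The shock is compressive exactly when $\chi<1$. Since (3) gives $\beta u-v=\chi\beta$, the value of $U$ there is
$$G(\beta)=\big(\beta(1-\chi/u),\,p_+\big).$$
With $\varepsilon_1=(1-\lambda)\varepsilon$ we have $1/\gamma=(1-\varepsilon_1)/(1+\varepsilon_1)$ and $p_\infty=\lambda\varepsilon/(1+\varepsilon_1)$. So all these expressions are analytic in $(\varepsilon,\lambda,\mu)$ up to $\varepsilon=0$, where $G(\beta)=(\beta,n)$.

On the streamline $s$, evaluate $n,\chi,p_+$ at $\beta(s)$. Conservation of entropy and Bernoulli's law read
$$\frac1\rho=\varepsilon V,\qquad w+\frac{\mu w^2+v^2}{2}+h=0,\tag{4}$$
where
$$V(p,n)=\Big(1-\lambda+\frac\lambda n\Big)\Big(\frac{p_+}{p}\Big)^{1/\gamma},\qquad h(p,n)=\frac{(1-\chi^2)n}{2}+\varepsilon\int_{p_+}^pV\,dp' .$$
Set $q=\sqrt{1-2\mu h}$. Then
$$u=\frac{q}{\sqrt{1+\mu\sigma^2}},\qquad v=\sigma u,\qquad w=-\frac{2h+v^2}{1+u},\qquad \ell:=\frac Vu$$
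are smooth functions of $(\sigma,p,\beta(s))$ and the parameters. Direct differentiation gives $v_p=-\varepsilon\ell_\sigma$.

Let $y(x,s)$ be the height of the streamline, and put $m=\beta(s)S(s)^j/y^j$. Conservation of mass and of transverse momentum give
$$y_x=\sigma,\qquad y_s=\varepsilon m\ell,\qquad mv_x+p_s=0,\tag{5}$$
and hence $\sigma_s=\varepsilon(m\ell)_x$.

We regard functions of $x$ also as functions of $t$. Define $\Theta=(\beta(s),\,S(s)/s,\,y/x)$. It is a *linear* expression $\Theta=\mathcal T(\beta,\sigma)$:
$$
\begin{gathered}
\Theta_1=\beta(t+\log z),\qquad \Theta_2=\int_0^1\beta(t+\log rz)\,dr,\\
\Theta_3=z\Theta_2+\int_z^1\sigma(t+\log r,\,z/r)\,dr .
\end{gathered}\tag{6}
$$
Each component is an average of values at earlier $t$. The operator $\mathcal T$ commutes with $\partial_t$, and
$$D\Theta=(0,0,\sigma-\Theta_3).\tag{7}$$

Write $m=z^ja$, with $a=\Theta_1(\Theta_2/\Theta_3)^j$. The free boundary problem becomes
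$$
\begin{gathered}
\partial_zp+z^j(a_1D\sigma+\varepsilon a_2Dp)=0,\\
\partial_z\sigma+\varepsilon z^j(a_2D\sigma+a_3Dp+a_4)=0,\\
\sigma|_{z=0}=b',\qquad U|_{z=1}=G(\beta).
\end{gathered}\tag{8}
$$
The coefficients are smooth functions of $(U,\Theta,\varepsilon,\lambda,\mu)$:
$$a_1=\frac{aq}{(1+\mu\sigma^2)^{3/2}},\quad a_2=-a\ell_\sigma,\quad a_3=-a\ell_p,\quad a_4=\frac{ja\sigma\ell}{\Theta_3}.$$
They satisfy
$$\partial_pa_1=\varepsilon\,\partial_\sigma a_2,\qquad \partial_pa_4=-j\sigma a_3/\Theta_3.\tag{9}$$
At $\varepsilon=0$ we have $q=(1+\mu\Theta_1^2)^{-1/2}$ and $a_3=a\ell/p>0$.

Conversely, let $(U,\beta)$ be a $C^1$ solution of (8) close to $X^0$. Define $S=\int_0^x\beta$ and $y=S(s)+\int_s^x\sigma\,dx'$. By the second equation, $y_s-\varepsilon m\ell$ is independent of $x$. It vanishes at $x=s$, because there $\beta-\sigma=\beta\chi/u$.

Thus (5) holds and $y_s>0$. The map $(x,s)\mapsto(x,y)$ is therefore a diffeomorphism onto $\{b<y\le S\}$. Relations (4) and (5) give the equations of entropy, mass and transverse momentum. Differentiating Bernoulli's law along streamlines gives the remaining momentum equation. So it suffices to solve (8).

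## 3. The approximate solution and the error equation

### 3.1 Expansion in $\varepsilon$

Let $\mathcal C$ be the algebra of smooth functions of $(t,z,\lambda,\mu)$, $0<z\le1$, that stay bounded after any number of applications of $\partial_t,z\partial_z,\partial_\lambda,\partial_\mu$. It is stable under $\int_0^z$, under $\int_z^1$, and under restriction to $z=1$. By (7) it is also stable under $\mathcal T$.

At $\varepsilon=0$, problem (8) gives $\sigma=\beta=b'$ and $\Theta^0=(b'(s),b(s)/s,b(x)/x)$. Integrating the first equation from $z=1$ gives (2). The function $p^0$ lies between $P_\mu(x)$ and $n(b'(x))$. Hence, by (B2), $(U^0,\Theta^0)$ stays in a compact set near which the coefficients are smooth.

Insert $\sum\varepsilon^iX^i$ in (8). Suppose that $X^0,\dots,X^{i-1}\in\mathcal C$ are known. The terms of order $\varepsilon^i$ determine $X^i$ as follows.

1. The second equation gives $\partial_z\sigma^i\in z^j\mathcal C$, with $\sigma^i|_{z=0}=0$.
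2. Since $G_1=\beta+O(\varepsilon)$, the first shock condition gives $\beta^i$. Then $\Theta^i=\mathcal T(\beta^i,\sigma^i)$.
3. By (9), the first equation gives $\partial_zp^i\in z^j\mathcal C$ in terms of known quantities. The second shock condition gives $p^i|_{z=1}$.

Put $N'=N+3$ and $X^a=\sum_{i\le N'}\varepsilon^iX^i$. This satisfies the wall condition exactly. By Taylor's formula, its residuals are $z^j\varepsilon^{N'+1}R_1$ and $z^j\varepsilon^{N'+1}R_2$ in the equations, and $\varepsilon^{N'+1}R_3$ at the shock. The $R_i$ and their $\varepsilon$-derivatives are bounded in $\mathcal C$.

### 3.2 The error equation

Set
$$\nu=\sqrt\varepsilon,\qquad W=\big(\sigma-\sigma^a,\ \nu(p-p^a)\big),\qquad\varphi=\beta-\beta^a .$$
Define
$$f_1(U,\Theta)=a_1D\sigma^a+\varepsilon a_2Dp^a,\qquad f_2(U,\Theta)=a_2D\sigma^a+a_3Dp^a+a_4 .$$
Subtract the equations for $X^a$ from (8), and divide the second by $\nu$. The result is the following system, with $\delta=0$:
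$$
\begin{gathered}
z^j(B\,DW+ZW+E\theta-F)+\nu^{-1}J\partial_zW=0,\qquad\theta=\mathcal T(\varphi,W_1),\\
W_1|_{z=\delta}=0,\qquad (W_1,\nu^{-1}W_2)|_{z=1}=d\,\varphi+g .
\end{gathered}\tag{10}
$$
Here
$$J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}a_1&\nu a_2\\ \nu a_2&a_3\end{pmatrix}(U,\Theta).$$
The coefficients $Z,E,d$ are the averages, along the segment from the approximate state to the true one, of
$$\begin{pmatrix}\partial_\sigma f_1&\nu^{-1}\partial_pf_1\\ \nu\partial_\sigma f_2&\partial_pf_2\end{pmatrix},\qquad\begin{pmatrix}\partial_\Theta f_1\\ \nu\partial_\Theta f_2\end{pmatrix},\qquad G' .$$
By (9), $\partial_pf_1$ contains a factor $\varepsilon$. So $B,Z,E,d$ are smooth functions of $(W_1,W_2/\nu,\theta,\varphi,\nu)$ up to $\nu=0$. The data $F,g$ are $O(\vartheta)$ in $\mathcal C$, where
$$\vartheta=\varepsilon^{N'+1/2}.$$

Let $B^0,Z^0,E^0,d^0$ be the coefficients at $\nu=0$ and $X=X^0$. They have three properties.

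**The shock.** The matrix $B^0=\operatorname{diag}(a_1,a_3)$ is uniformly positive definite, and
$$d^0_1=1,\qquad d_2^0=\frac{2b'}{(1+\mu b'^2)^2}=2B^0_{11}(t,1).\tag{11}$$

**Variation across the layer.** Put $\kappa(t)=|\partial_tb'|+|\partial_t(b/x)|$. Since $b/x=\int_0^1b'(rx)\,dr$, (B1) shows that $\kappa$ is bounded and integrable. Since $\partial_zU^0$ is bounded,
$$|\partial_zB^0|\le C\big(1+\kappa(t+\log z)/z\big).\tag{12}$$

**The two ends.** The function $\partial_tb'$ is integrable and has bounded derivatives. So it tends to zero as $|t|\to\infty$, together with its derivatives. It follows that $\kappa\to0$ and $\sigma^0/\Theta^0_3=xb'/b\to1$. Also $p^0-n(b')\in(\partial_tb')\,\mathcal C$, so $DU^0$ and $\partial_tU^0$ tend to zero uniformly in $z$. Using (7) and (9), we obtain, uniformly in $z,\lambda,\mu$ as $|t|\to\infty$,
$$
\begin{gathered}
|DB^0|+|E^0|+|Z^0+\operatorname{diag}(0,jB^0_{22})|\to0,\\
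|\partial_tB^0|\le o(1)+C\kappa(t+\log z).
\end{gathered}\tag{13}
$$

## 4. Uniform linear estimates

We now treat (10) as a linear problem on $t\le T$, $\delta<z\le1$, where $0\le\delta\le\frac12$. Formula (6) makes sense on this domain. Define
$$|f|_l=\sup_{t_0\le T}\|f\|_{H^l(t_0-1,t_0)},\qquad\|W\|_l=\sup_z z^{1/4}|W(\cdot,z)|_l .$$
All constants in this section are independent of $\nu,\lambda,\mu,T,\delta$.

For small $\nu$ the matrix $J_\nu=J-\nu z^{j+1}B$ is invertible, and (10) gives
$$\partial_zW=-\nu z^jJ_\nu^{-1}(B\partial_tW+ZW+E\theta-F).\tag{14}$$

**Lemma 4.** *For each integer $l\ge0$ there are $\eta,C>0$ with the following property. Suppose that $B$ is symmetric and $C^1$, that $0<\nu\le\eta$, and that pointwise*
$$
\begin{aligned}
&|B-B^0|+|\partial_t(B-B^0)|+|z\partial_z(B-B^0)|\\
&\qquad+|Z-Z^0-l\,\partial_tB^0|+|E-E^0|+|d-d^0|\le\eta .
\end{aligned}\tag{15}
$$
*Then every bounded solution of (10), with $W$ of class $C^1$ and continuous up to $z=\delta$, satisfies*
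$$|\varphi|_0+\|W\|_0\le C(\|F\|_0+|g|_0).$$

**Proof.** *Step 1: weights.* Let $0<\zeta<1$. By (13), choose $T_0$ so that both left sides in (13) are at most $\zeta$ when $|t|\ge T_0$ and $z\ge\zeta$. For $\Lambda\ge1$ and $t_0\in\mathbb R$ put
$$\omega(t)=\exp\Big(-\Lambda\int_{-\infty}^t\mathbf 1_{[-T_0,T_0]}-\zeta|t-t_0|\Big),\qquad\langle f\rangle^2=\sup_{t_0}\int_{-\infty}^T\omega|f|^2dt .$$
The norm $\langle\cdot\rangle$ is equivalent to $|\cdot|_0$, with constants depending only on $\zeta,T_0,\Lambda$. The first term in the exponent is nonincreasing, so $\langle f(\cdot-c)\rangle\le\langle f\rangle$ for $c\ge0$.

Set $e=\frac12W\cdot BW$ and
$$\mathcal M=\langle\varphi\rangle+\sup_zz^{1/4}\langle W\rangle,\qquad\mathcal F=\langle g\rangle+\sup_zz^{1/4}\langle F\rangle,$$
$$\mathcal E=\sup_{t_0}\,\omega(T)\int_\delta^1z^je(T,z)\,dz .$$
Minkowski's inequality in (6) gives $z^{1/4}\langle\theta\rangle\le C\mathcal M$. In Steps 2 and 3, $C$ does not depend on $\zeta,T_0,\Lambda$.

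*Step 2: energy along the flow.* Multiplying (10) by $W$ gives
$$\partial_t(z^je)+\partial_z\Phi=z^j(\Xi+W\cdot F),$$
where
$$\Phi=\nu^{-1}W_1W_2-z^{j+1}e,\qquad\Xi=-(j+1)e+W\cdot(\tfrac12DB-Z)W-W\cdot E\theta .$$
At $z=\delta$ we have $\Phi\le0$. At $z=1$ the factor $\nu^{-1}$ cancels, and (11) gives
$$
\begin{aligned}
\Phi&=(d_1\varphi+g_1)(d_2\varphi+g_2)-e\\
&\ge(\tfrac34d_2^0-C\eta)\varphi^2-C|g|(|\varphi|+|g|)\ \ge\ c\varphi^2-C|g|^2
\end{aligned}
$$
for some $c>0$.

We bound $\Xi$ in three regions.

* Let $|t|\ge T_0$ and $z\ge\zeta$. Since $j\le1$, we have $-\frac{j+1}2W\cdot B^0W+jB^0_{22}W_2^2\le0$. Hence $\Xi\le C(\zeta+\eta)(|W|^2+|\theta|^2)$.
* Let $z\le\zeta$. Then $\Xi\le C(|W|^2+|\theta|^2)$. After integration against $\omega z^j$, this contributes at most $C\mathcal M^2\int_0^\zeta z^{-1/2}dz$.
* Let $|t|\le T_0$. For large $\Lambda$, Young's inequality gives $\Xi\le\Lambda e+C\Lambda^{-1}|\theta|^2$.

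Multiply the energy identity by $\omega$ and integrate. Since $\omega'\le(\zeta-\Lambda\mathbf 1_{[-T_0,T_0]})\omega$, we obtain
$$\mathcal E+\langle\varphi\rangle^2\le C\big[(\zeta^{1/2}+\eta+\Lambda^{-1})\mathcal M^2+\mathcal M\mathcal F+\mathcal F^2\big].\tag{16}$$

*Step 3: energy across the layer.* The matrix $BJ_\nu^{-1}B$ is symmetric and has a bounded $t$-derivative. Put $\Psi=\frac12z^jW\cdot BJ_\nu^{-1}BW$, so that $|\Psi|\le Cz^je$. Multiplying (14) by $BW$, and using (12) and (15), gives
$$\partial_ze+\nu\partial_t\Psi\ge-C_1\Big(1+\frac{\kappa(t+\log z)+\eta}{z}\Big)e-C\nu(|\theta|^2+|F|^2).$$
Use the multiplier
$$\psi=z^{1/2}\exp\Big((C_1+1)z+C_1\int_{-\infty}^{t+\log z}\kappa\Big).$$
It is comparable to $z^{1/2}$ because $\kappa$ is integrable. Also $|\partial_t(\omega\psi)|\le C\Lambda\,\omega\psi$. If $C_1\eta\le\frac12$, then
$$\partial_z(\psi e)+\nu\psi\,\partial_t\Psi\ge\psi e-C\nu\psi(|\theta|^2+|F|^2).$$
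Multiply by $\omega$ and integrate over $(-\infty,T]\times[z,1]$. Integrate the term with $\partial_t\Psi$ by parts. Its interior part is absorbed by $\psi e$ when $C\nu\Lambda\le1$. Its boundary part at $t=T$ is at most $C\mathcal E$. Since $e(t,1)\le C(\varphi^2+|g|^2)$, we get
$$\mathcal M^2\le C(\langle\varphi\rangle^2+\mathcal E+\nu\mathcal M^2+\mathcal F^2).\tag{17}$$

Insert (16) into (17). Choose $\zeta$ small, then $\Lambda$ large, and finally $\eta$ small. This gives $\mathcal M\le C\mathcal F$. ∎

For higher derivatives, define
$$\mathcal N_l=|\varphi|_l+\|W\|_l+\|z^{-j}\partial_zW\|_{l-1},\qquad[f]_l=\|f\|_l+\sup_z|f(\cdot,z)|_{l-1}.$$
The last term of $\mathcal N_l$ is omitted when $l=0$. Integration of $\partial_zW$ from $z=1$, together with (6), shows that for $l\ge2$,
$$[W]_l+[\theta]_l+[DW]_{l-1}\le C\mathcal N_l .\tag{18}$$
By Sobolev embedding, $[f]_l$ bounds the $t$-derivatives of $f$ up to order $l-2$ pointwise. For $l\ge3$, Leibniz's rule then shows that $[fg]_l\le C[f]_l[g]_l$, and that composition with a smooth function is locally Lipschitz in $[\cdot]_l$.

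**Lemma 5.** *Let $k\ge6$ and $\delta>0$. Suppose the coefficients are smooth, the hypotheses of Lemma 4 hold with $l=0$ and sufficiently small $\eta$, and $[B]_k+[Z]_k+[E]_k+|d|_k\le C_0$. Then smooth solutions of (10) that vanish for very negative $t$ satisfy*
$$\mathcal N_k\le C(\|F\|_k+|g|_k).$$

**Proof.** Write $\mathcal F=\|F\|_k+|g|_k$. We prove $\mathcal N_l\le C\mathcal F$ by induction on $l\le k$. The case $l=0$ is Lemma 4. By (14),
$$DW=(\mathrm{Id}+\nu z^{j+1}J_\nu^{-1}B)\partial_tW+\nu z^{j+1}J_\nu^{-1}(ZW+E\theta-F).$$
Apply $\partial_t^l$ to (10), and insert this formula in the commutator of $\partial_t^l$ with $B$. Since $\partial_t$ commutes with $D$ and $\mathcal T$, the pair $\partial_t^l(W,\varphi)$ solves (10) with $Z$ replaced by
$$Z+l(\partial_tB)(\mathrm{Id}+\nu z^{j+1}J_\nu^{-1}B).$$
So (15) holds for this $l$, with $C\eta$ in place of $\eta$.

Apart from $\partial_t^lF$ and $\partial_t^lg$, the new data are sums of terms $A\,\partial_t^{i'}f$. Here $f$ is a component of $W$, $\theta$, $\varphi$ or $zF$, and $A$ is a product of $t$-derivatives of coefficients, of total order $i$. The indices satisfy
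$$i\le l,\qquad i'\le l-1,\qquad i+i'\le l+1 .$$
If every factor of $A$ has order at most $k-2$, then $A$ is bounded. Otherwise exactly one factor has higher order, and $\|A\|_0\le C$. In that case $l\ge5$ and $i'\le2$, so (18) bounds $\partial_t^{i'}f$ pointwise by $C(\mathcal N_4+\mathcal F)$.

In both cases the new data are bounded by $C(\mathcal N_{l-1}+\mathcal F)$. Lemma 4 gives $|\varphi|_l+\|W\|_l\le C\mathcal F$. Finally, (14) bounds $\|z^{-j}\partial_zW\|_{l-1}$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

### Existence

Put $k'=\max(k+3,7)$. For $T\ge2$, take $\delta=1/T$. Multiply $F$ and $g$ by a fixed smooth function of $t+T$ that vanishes for $t\le-T$ and equals 1 for $t\ge1-T$.

Starting from zero, define $(W^{i+1},\varphi^{i+1})$ as the solution of the linear problem (10) that vanishes for $t\le-T$, with coefficients evaluated at $(W^i,\varphi^i)$.

Suppose that $\mathcal N_{k'}(W^i,\varphi^i)\le\varepsilon$. By (18) and (7), the quantities $(W^i_1,W^i_2/\nu,\theta^i,\varphi^i)$ are $O(\nu)$ in $[\cdot]_{k'}$, and their $z\partial_z$-derivatives are $O(\nu)$ pointwise. The hypotheses of Lemma 5 therefore hold for small $\varepsilon$.

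The linear problem has a smooth solution. On $[\delta,1]$, its principal part is strictly hyperbolic with one positive and one negative speed. The eigenvectors are close to $(\sqrt{a_3},\pm\sqrt{a_1})$. After eliminating $\varphi=(W_1-g_1)/d_1$, each boundary condition therefore determines the incoming component. Since $\mathcal T$ involves only the past, integration along characteristics gives a linear Volterra system, which is solved by iteration as in [18, Ch. V]. All compatibility conditions hold because the data vanish for $t\le-T$.

Lemma 5 gives
$$\mathcal N_{k'}(W^{i+1},\varphi^{i+1})\le C\vartheta\le\varepsilon ,$$
so the iteration continues.

Next consider two inputs at distance $\Delta$ in $\mathcal N_{k'-1}$. Their coefficients differ by $O(\Delta/\nu)$ in $[\cdot]_{k'-1}$. The difference of the outputs solves (10), with data equal to these coefficient differences multiplied by $DW,W,\theta,\varphi$ of one output. By (18) and Lemma 5 at order $k'-1$, the outputs are at distance at most $C\vartheta\Delta/\nu\le\Delta/2$. Thus the iterates converge, and the limit satisfies $\mathcal N_{k'}\le C\vartheta$.

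By (18) and (14), the functions $\partial_t^l(W,\varphi)$ for $l\le k'-2$, and $\partial_t^l\partial_zW$ for $l\le k'-3$, are $O(\vartheta)$ pointwise. These bounds are uniform in $T$.

Let $T\to\infty$ along a subsequence, using the Arzelà–Ascoli theorem. The functions $\theta$ converge by dominated convergence, and $\partial_zW$ converges by (14). The wall condition survives because $|W_1|\le C\vartheta(z-\delta)$. We obtain a classical flow with
$$\|(W,\varphi)\|_{(k)}\le C\vartheta,\qquad\|X-X^a\|_{(k)}\le C\varepsilon^{N+3}.\tag{19}$$

### Uniqueness

Let $\tilde X$ be a classical flow such that, for $x\le x_1$,
$$|\tilde X-X^0|+|D(\tilde U-U^0)|\le\eta_0 .\tag{20}$$
Repeat the derivation of (10) with $\tilde X$ in place of $X^a$. Now $F=g=0$. The matrix $B$ is evaluated at the solution already constructed, and $Z,E,d$ are within $C(\eta_0+\nu)$ of $Z^0,E^0,d^0$. For small $\eta_0$, Lemma 4 with $\delta=0$ gives $\tilde X=X$ for $x\le x_1$.

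Since $DU^0\to0$ at the tip, the condition in Theorem 1 gives (20) for small $x_1$. If the flows agree up to some $x_1$, then (20) holds slightly beyond $x_1$ by continuity, because $X$ satisfies it with $C\varepsilon$ in place of $\eta_0$. So they agree throughout.

### Dependence on parameters

Take $\pi=(\varepsilon,\lambda,\mu)$ and $\pi'=(\varepsilon',\lambda',\mu')$ with $\frac12\le\varepsilon'/\varepsilon\le2$. Let $\Delta_i$ be the distance in $\mathcal N_{k'-1}$ between their $i$-th iterates. Subtracting the two linear problems produces three kinds of data:

* The change in $F,g$ is $O(\nu^{-2}\vartheta|\pi-\pi'|)$.
* The change in the factor $\nu^{-1}$ in (10) contributes $O(\nu^{-3}\vartheta|\pi-\pi'|)$.
* The change in the coefficients contributes $O(\nu^{-1}\vartheta(\Delta_i+|\pi-\pi'|))$.

Lemma 5 gives $\Delta_{i+1}\le\frac12\Delta_i+C\nu^{-3}\vartheta|\pi-\pi'|$.

Run the construction with $k'$ increased by one, and let $i$ and then $T$ tend to infinity. Use (18) and (14) to pass to pointwise bounds. By uniqueness, the limits are the flows already obtained. It follows that $X-X^a$ has local Lipschitz constant at most $C\nu^{-4}\vartheta=C\varepsilon^{N+3/2}$ in $\|\cdot\|_{(k)}$.

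Together with (19), this shows that $\varepsilon^{-N-1}(X-X^a)$ is bounded and uniformly Lipschitz on the convex parameter set. This proves part 1.

### Behaviour at the ends

For a straight body, (8) is invariant under translation in $t$. By uniqueness, its solution is independent of $t$.

For general $b$, let $t_i\to\pm\infty$. A subsequence of the translates $X(\cdot+t_i,\cdot)$ converges to a solution for the limiting straight body, and this solution satisfies (20) for that body. After decreasing $\varepsilon_0$, uniqueness identifies it with the self-similar flow. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Take $N=0$, so that $X=X^0(\mu)+\varepsilon\mathcal R$. The pressure estimate in (a) and the first estimate in (b) follow at once.

For (c), compare $(\varepsilon,\lambda)$ with $((1-\lambda)\varepsilon,0)$. The change in $\varepsilon\mathcal R$ is at most $C\lambda\varepsilon\le CK^{-2}$.

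Integrating (5) gives
$$y^{j+1}-b^{j+1}=(j+1)\,\varepsilon x^{j+1}\int_0^z(z')^j\,\Theta_1\Theta_2^j\,\ell\,dz' .$$
The factor $\Theta_1\Theta_2^j\ell$ lies between positive constants. This gives the bound on $S-b$.

That factor changes by $O(\mu)$ between the two flows in (b). Hence the two shocks are $O(\varepsilon x\mu)$ apart. Moreover, the labels $z,\tilde z$ of a point lying in both layers satisfy $|\log(z/\tilde z)|\le C\mu$. The functions $(\varepsilon\rho,w,v,p)$ are bounded, are Lipschitz in $\mu$, and have bounded $z\partial_z$-derivatives. So they differ by $O(\mu)$ in the common part of the layers, which has width $O(\varepsilon x)$. Adding the strip between the shocks gives the $L^1$ bound.

For (d), relation (5) gives $\int_b^S\rho\,dy=\int_0^x\beta(s)u^{-1}ds$. The claim follows because $u\to(1+b'(s)^2)^{-1/2}(1+b'(x)^2)^{-1/2}$.

Finally we check optimality. For a straight wedge with $\mu=0$ and $K=\infty$, (3) gives $p=b'^2/(1-\varepsilon)$. So the rate in (a) is attained. For every body, the wall pressures in (b) differ by $P_\mu-P_0+O(\varepsilon\mu)$. As $x\to0$, $P_\mu-P_0$ tends to $-\mu b'^4/(1+\mu b'^2)$, evaluated at the tip. So the rate in (b) is attained for small $\varepsilon$. ∎

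## 6. Proof of Theorem 3

### 6.1 Equations

Let $y(x,s,\xi)$ be the stream surface that crosses the shock $y=S(x,\xi)$ at $x=s$. Put $\beta=S_x$ and
$$\sigma=y_x,\quad\alpha=y_\xi,\quad m=\rho uy_s,\quad\Pi=\tilde v+\alpha v,\quad\varpi=\tilde v/u,\quad\mathcal D=\partial_x+\varpi\partial_\xi .$$
The shock relations for $\rho$ and $p$ are as in (3), now with $n=\beta^2/(1+\mu\beta^2+S_\xi^2)$. The velocity behind the shock is
$$(w,v,\tilde v)=(1-\chi)(n/\beta)(-\beta,1,-S_\xi).$$
Extend $n$ as a constant along streamlines. In this section $\Theta=(\alpha,m,\Pi,n)$.

As before, $1/\rho=\varepsilon V(p,n)$ and $\ell=V/u$. The velocity is determined by
$$v=\sigma u+\alpha\tilde v,\qquad\tilde v+\alpha v=\Pi,\qquad w+\tfrac12(\mu w^2+v^2+\tilde v^2)+h(p,n)=0 .$$
Near $\alpha=\Pi=0$, the implicit function theorem makes it an analytic function of $(U,\Theta)$. It depends on $p$ only through $h$, and $h_p=\varepsilon V$. The Euler equations become
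$$
\begin{gathered}
\alpha_x=\sigma_\xi,\qquad m_x+(\varpi m)_\xi=0,\qquad\mathcal D\Pi=v\,\mathcal D\alpha-\varepsilon\ell p_\xi,\qquad\mathcal Dn=0,\\
m\,\mathcal Dv+p_s=0,\qquad\sigma_s=\varepsilon(m\ell)_x .
\end{gathered}\tag{21}
$$
The equation for $\Pi$ is spanwise momentum plus $\alpha$ times transverse momentum. The boundary conditions are $\sigma=b_x$ at $s=0$ and
$$(U,\Theta)=\mathcal G(\beta,S_\xi):=\big(\beta(1-\chi/u),\,p_+,\,S_\xi,\,\beta,\,0,\,n\big)\quad\text{at }s=x,$$
where $S=b(0,\xi)+\int_0^x\beta$.

Conversely, given a solution, set $y=S(s,\xi)+\int_s^x\sigma\,dx'$. The identities $y_\xi=\alpha$ and $y_s=\varepsilon m\ell>0$ hold at $x=s$ and are propagated by (21). As in Section 2, we recover an Euler flow.

Put $Y=(\sigma,\nu p,\Theta)$. Every occurrence of $p_\xi$ in (21) carries a factor $\varepsilon$. Using the first line to eliminate $\Theta_x$ from the second, we get
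$$
\begin{gathered}
D\Theta=xA_0Y_\xi,\qquad\partial_zp+a_1D\sigma+\varepsilon a_2Dp=xA_1Y_\xi,\\
\partial_z\sigma+\varepsilon(\tilde a_2D\sigma+a_3Dp)=\varepsilon xA_2Y_\xi .
\end{gathered}\tag{22}
$$
Here $a_1=mv_\sigma$, $\varepsilon a_2=mv_p$, $\tilde a_2=-m\ell_\sigma$ and $a_3=-m\ell_p$. All coefficients are analytic in $(U,\Theta,\nu,\lambda,\mu)$.

By compactness, it suffices to work near one parameter value $\pi_*$, at which either $\varepsilon=0$ or $\mu=0$. We allow $\varepsilon=0$ in (22).

The *edge state*, a function of $\xi$, is determined by $\mathcal G_1(\beta,b_\xi(0,\xi))=b_x(0,\xi)$. When $S_\xi=0$, the first two components of $\mathcal G$ are $(\beta,n)$ if $\varepsilon=0$. If $\mu=0$, they are
$$\big((1-\varepsilon_1)\beta-\lambda\varepsilon/\beta,\ \ p_\infty+(1-\varepsilon_1)\beta^2-\lambda\varepsilon\big).$$
In both cases the two components have positive $\beta$-derivative. So the edge state exists, is analytic in $\xi$ and the parameters, and has $\chi<1$.

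A bar will denote the value at the edge state with $\xi=0$ and $\pi=\pi_*$. Put $\bar d=\overline{\mathcal G_\beta}$. Then $\bar a_1,\bar a_3,\bar d_1,\bar d_2>0$. The quantities $\nu a_2$ and $\nu\tilde a_2$ vanish at this state, because $a_2=\tilde a_2=0$ when $\mu=0$.

The speed $c=(\varepsilon\bar a_1\bar a_3)^{-1/2}$ exceeds 1 by a uniform amount. This is clear for small $\varepsilon$. For $\mu=0$ we have $c^2=\gamma p_+/(\chi\beta^2)$ and
$$\gamma p_+-\chi\beta^2=\tfrac12(\gamma+1)(1-\chi)\beta^2>0 .$$

### 6.2 The frozen problem

We use a majorant norm of the kind used for Fuchsian Cauchy–Kovalevskaya theorems. For small $r>0$ and $f=\sum f_{il}(z)x^i\xi^l$ with $f_{il}\in C[0,1]$, put
$$\|f\|=\sum_{i,l}\sup|f_{il}|\;r^{2i+l}\Big/\binom{i+l}{i}.$$
This is a Banach algebra norm, and the series converges for $|x|/r^2+|\xi|/r\le1$. Checking on monomials, we find that if $f$ vanishes at $x=0$, then
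$$\|f\|\le\|\partial_tf\|,\qquad\|xf_\xi\|\le2r\|\partial_tf\| .\tag{23}$$

Hats denote deviations from the edge state. They vanish at $x=0$. We measure them by
$$\mathfrak N=\|\partial_t\hat\beta\|+\|\partial_t\hat Y\|+\|D\hat Y\|+\|\hat p\| .$$
Consider the following problem, with data vanishing at $x=0$:
$$
\begin{gathered}
D\hat\Theta=F_0,\qquad\partial_z\hat p+\bar a_1D\hat\sigma=F_1,\qquad\partial_z\hat\sigma+\varepsilon\bar a_3D\hat p=\nu F_2,\\
\hat\sigma|_{z=0}=g_0,\qquad(\hat U,\hat\Theta)|_{z=1}=\bar d\hat\beta+g .
\end{gathered}
$$
We claim that it has a unique solution, and that uniformly in $\nu$ and $r$,
$$\mathfrak N\le C(\|F\|+\|\partial_tg_0\|+\|\partial_tg\|).\tag{24}$$

It suffices to treat the coefficient of $x^i\xi^l$ with $i\ge1$, on which $D=i-z\partial_z$. For $\nu>0$ put $\iota=\nu\sqrt{\bar a_3/\bar a_1}$ and $W_\pm=\hat\sigma\pm\iota\hat p$. Then
$$iW_\pm+(\pm c-z)W_\pm'=F_1/\bar a_1\pm F_2/\sqrt{\bar a_1\bar a_3}.$$
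Integrating from the inflow end gives
$$W_+=(1-z/c)^i\,W_+(0)+O(\sup|F|/i),\qquad W_-=\Big(\frac{c+z}{c+1}\Big)^iW_-(1)+O(\sup|F|/i).$$
The boundary conditions read
$$W_+(0)=-W_-(0)+2g_0,\qquad W_-(1)=\mathsf r\,W_+(1)+O(|g|),\qquad \mathsf r=\frac{\bar d_1-\iota\bar d_2}{\bar d_1+\iota\bar d_2}.$$
The resulting $2\times2$ system has determinant
$$1+\mathsf r\Big(\frac{c-1}{c+1}\Big)^i\ge\min(1,1+\mathsf r),$$
which is uniformly positive.

Hence $i|W_\pm|+i|\hat\beta|\le C(\sup|F|+i|g_0|+i|g|)$. The equations for $W_\pm$ give the same bound for $DW_\pm$. Integrating the equation for $\partial_z\hat p$ from $z=1$ gives it for $\hat p$. Finally,
$$\hat\Theta=z^i\hat\Theta(1)+\int_z^1(z/z')^iF_0\,\frac{dz'}{z'}$$
gives it for $i\hat\Theta$. If $\nu=0$, then $\hat\sigma=g_0$, the first shock condition gives $\hat\beta$, and the remaining steps are unchanged. This proves (24).

### 6.3 Contraction

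System (22) with its boundary conditions is the frozen problem with
$$
\begin{aligned}
F_0&=xA_0Y_\xi,\\
F_1&=(\bar a_1-a_1)D\hat\sigma-\nu a_2D(\nu\hat p)+xA_1Y_\xi,\\
F_2&=(\bar a_3-a_3)D(\nu\hat p)-\nu\tilde a_2D\hat\sigma+\nu xA_2Y_\xi,
\end{aligned}
$$
and
$$g_0=b_x-b_x(0,\xi),\qquad \partial_tg=(\mathcal G_\beta-\bar d)\partial_t\hat\beta+\mathcal G_{S_\xi}\,x\beta_\xi .$$

Work on the ball $\mathfrak N\le r$. There the factors $\bar a_i-a_i$ for $i=1,3$, together with $\nu a_2$, $\nu\tilde a_2$ and $\mathcal G_\beta-\bar d$, have norm $O(r)+o(1)$ as $\pi\to\pi_*$. By (23), $\|xY_\xi\|+\|x\beta_\xi\|\le Cr^2$, and these two expressions have Lipschitz constant $O(r)$.

So the data have size $O(r^2)$ at the centre of the ball and Lipschitz constant $O(r)+o(1)$. By (24), for small $r$ and $\pi$ near $\pi_*$, the solution map is a contraction. Its fixed point has $\mathfrak N\le Cr^2$. Uniqueness in the ball shows that the constructions for different $\pi_*$ agree.

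The map is uniformly Lipschitz in $\mu$, and so is the edge state. Hence so is the solution. This proves existence and the estimate $C\tau^2$.

### 6.4 The Newtonian limit

Replace $r$ by $r/2$. In the new norm, any fixed number of $t$- and $\xi$-derivatives of $U,\Theta,\beta,D\sigma$ and $\partial_zp$ is bounded uniformly in $\varepsilon$. The same then holds for $Dp=\partial_tp-z\partial_zp$. The last equation of (22) gives $\sigma-b_x=O(\varepsilon)$ and $\partial_z\sigma=O(\varepsilon)$, together with these derivatives.

Now replace the edge state by its value at $\varepsilon=0$, and replace $\hat\sigma$ by $g_0$. The resulting functions solve the problem for $\varepsilon=0$ with errors $O(\varepsilon)$ in the data norm of (24). They lie in the ball of radius $r/2$. By the contraction property, they are within $O(\varepsilon)$ of the solution for $\varepsilon=0$.

For that solution, $\sigma=\beta=b_x$ and $\alpha=b_\xi$. The equation for $\Pi$ and Bernoulli's law give
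$$\mathcal D\tilde v=-b_\xi\mathcal Dv,\qquad\mathcal Dw=-b_x\mathcal Dv .$$
So the acceleration is normal to the wing. For $\tau>0$, particles follow geodesics, starting at $x=s$ with the tangential part of the free-stream velocity. Their mass flux solves $m_x+(\varpi m)_\xi=0$, with $m=b_x$ at $x=s$.

Differentiating $v=ub_x+\tilde vb_\xi$ gives
$$(1+\mu b_x^2+b_\xi^2)\,\mathcal Dv=u\,(b_{xx}+2\varpi b_{x\xi}+\varpi^2b_{\xi\xi}).$$
Integrating $p_s=-m\,\mathcal Dv$ from the shock, we find the limiting wall pressure
$$P=\frac{1}{1+\mu b_x^2+b_\xi^2}\Big(b_x^2+\int_0^x mu\,(b_{xx}+2\varpi b_{x\xi}+\varpi^2b_{\xi\xi})\,ds\Big).\tag{25}$$
This is Newton's impact pressure plus the centrifugal force of the geodesic streams, as predicted by the formal theory [4]. ∎
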